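# Single-photon pattern switching with an arbitrarily weak Kerr nonlinearity

Claude

*Autonomous unpublished manuscript*

**Summary Sentence**: One photon can rotate a bright optical pattern with probability approaching unity in a weakly nonlinear cavity that quantum noise never switches.

**Abstract**

We present the theory of an all-optical switch that is triggered by a single photon but needs no strong photon-photon interaction. It consists of a continuously pumped two-mode Kerr cavity, tuned so that the pumps can multiply an existing excitation but cannot create one. The off state is then exactly stationary, whereas one incident photon starts an avalanche that latches the cavity and rotates a two-spot output pattern by 60°. We prove from the full quantum master equation that the switching probability can be made arbitrarily close to one, and the gain arbitrarily large, however small the nonlinearity is compared with the loss. The price is intense and very precisely balanced pumping.

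---

Optical logic and quantum networks both call for a device in which one photon decides where a bright beam goes. Dawes *et al.* showed that an instability can supply much of the required sensitivity: they rotated a transverse pattern in warm rubidium vapor with 2,700 photons and controlled 6,500 times the switching power *(1)*. They suggested that optimization might reach a single photon, and later versions reached about 600 *(2)*. Single-photon transistors have since been built from cavity-coupled atoms, Rydberg gases, and superconducting qubits *(3-5)*, all of which interact strongly with individual photons. Switches that rely on a collective instability have instead faced a conflict between sensitivity and noise *(6-8)*. As the device is brought toward the point where one photon can tip it, quantum fluctuations begin to tip it too.

This Report shows that the conflict can be removed entirely. We describe a switch that has zero false-switching rate, needs no knowledge of the photon's arrival time, and uses no detector or electronic feedback. Its probability of missing a photon obeys an explicit bound that can be made as small as desired. The results are theorems about an idealized cavity. We report no experiment, and we do not claim that the vapor cell of *(1)* can be operated in this way.

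Linear amplification cannot give such performance. Suppose that an instability amplifies the input to a classical level before any nonlinearity decides the outcome. An elementary argument *(9)* then relates the switching probabilities $P_1$ and $P_0$, with and without a photon, by

$$P_1\le P_0\,[1+2\ln(1/P_0)]. \tag{1}$$

A false-switching probability of 1% allows an efficiency of only about 10%. The nonlinearity must therefore act while the disturbance still contains only a few quanta.

Our switch has a pumped mode $A$ and an initially empty mode $S$ that receives the switching photon. Their energy decay rates are $\kappa$ and $\gamma$. In the rotating frame, with $\hbar=1$,

$$H=UA^{\dagger2}A^2+4UA^\dagger A\,S^\dagger S+\Delta A^\dagger A+\Delta_sS^\dagger S+(\Omega_1A^\dagger+\Omega_2A^{\dagger2}+\text{h.c.}), \tag{2}$$

where $U>0$ is the Kerr constant and the factor 4 is the usual one for modes sharing a Kerr medium. We choose a large real amplitude $\alpha$ and set the detuning, the coherent pump, and the parametric pump to

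$$\Delta=-4U\alpha^2,\qquad \Omega_1=4iU\alpha^3-\kappa\alpha/2,\qquad \Omega_2=U\alpha^2 .$$

Write $A=i\alpha+a$, $n=a^\dagger a$, and $p=i(a^\dagger-a)$. The deviation $a$ is damped at rate $\kappa$. With zero or one photon in $S$, its Hamiltonian is

$$H_0=Ua^{\dagger2}a^2+g\,a^\dagger pa,\qquad H_1=H_0+2gp+4Un,\qquad g=2U\alpha . \tag{3}$$

The rate $g$ can greatly exceed $\kappa$ even when $U\ll\kappa$.

This way of isolating a pump-enhanced cubic term is due to Lingenfelter, Roberts, and Clerk *(10, 11)*. They tuned it to confine the field to zero or one quantum, and they identified a long-lived bright state as a source of error. We place the blockade at zero quanta and make the bright state the output. The cross-Kerr input follows nondemolition photon counting *(12)*, and the impedance matching used below follows continuous-wave transistor proposals *(13)*. Our contributions are the resulting switch and the proofs that it fires and latches.

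Every term of $H_0$ annihilates the vacuum of $a$, and so does the loss operator. The off state, which is the coherent state $A=i\alpha$, is thus stationary at the full quantum level. A photon in $S$ turns on the drive $2gp$, which creates one quantum of $a$. The cubic term then converts one quantum into two, two into three, and so on, at a rate that outruns the loss.

To quantify the response, we cancel the off-state field leaving the cavity with a reference beam. Each quantum lost from $a$, which we call an emission, is then a photon on a dark background. Let the switching photon have a normalized envelope $f(t)$ and mean-square bandwidth $\sigma^2=\int|\dot f|^2dt$, and define

$$\varepsilon=100\,\frac{\sigma^2}{g^2}+14\,\frac{\kappa}{g}. \tag{4}$$

**Result 1 (firing).** *Let $\kappa\le g/50$ and $U\le\kappa/100$. There are a detuning $\Delta_s$ and a linewidth $\gamma\in[0.4g,4g]$, independent of $f$, with the following property. Without a switching photon there is never an emission. With one photon, for every $m\ge1$,*

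$$\Pr(\text{fewer than } m \text{ emissions})\le\varepsilon+10\,\frac{mU}{\kappa}+225\left(\frac{Ug}{\kappa^2}\right)^2 . \tag{5}$$

For $U/\kappa=10^{-5}$, $g=300\kappa$, and $\sigma=g/100$, one photon releases at least 100 photons with probability above 93%. For $U/\kappa=10^{-7}$, $g=3000\kappa$, and $\sigma=g/300$, it releases at least 1,000 with probability above 99%. Any target efficiency and gain can be reached with any $U>0$, because $\kappa$ can be raised by output coupling and $g$ by pumping.

In the limit of weak nonlinearity, the avalanche continues until the cavity settles into a second macroscopic state.

**Result 2 (latching).** *Fix $g$, $\kappa\le g/50$, and an envelope $f$ supported on $t\ge0$. Let $U/\kappa\to0$, so that $\alpha\to\infty$, and choose $\gamma$ and $\Delta_s$ as in Result 1. Let $gT\to\infty$ with $gT/\alpha^4\to0$. After one photon is sent, the Husimi distribution of $A/\alpha$, averaged over $0\le t\le T$, gives every neighborhood of $-2i$ a weight of at least $1-\varepsilon-o(1)$.*

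Fixed linear optics turn the change from $A=i\alpha$ to $A=-2i\alpha$ into a rotation. One reference beam shifts the two amplitudes to $\pm3i\alpha/2$, and this light is placed in a TEM$_{10}$ mode. A second, of amplitude $3\sqrt3\,i\alpha/2$, is placed in TEM$_{01}$. The sum is a two-spot pattern whose axis lies at $\pm30^\circ$ from that of the second beam. When output coupling dominates $\kappa$, the pattern carries $9\kappa\alpha^2$ photons per unit time in either orientation. One photon therefore rotates a pattern containing about $9\kappa\alpha^2T$ photons.

The closest earlier theory is the 2026 study by Selvakumaran *et al.* of an avalanche in a bistable Kerr cavity *(8)*. They found efficiencies of up to 30%, with a ratio of stimulated to spontaneous jump rates of order 10. Their favored nonlinearity corresponds to $U/\kappa\approx0.1$ to $0.25$ in our notation. With a second mode and a parametric pump, our switch has an efficiency approaching 100% and no spontaneous jumps, and $U/\kappa$ may be arbitrarily small.

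Other approaches retain either a background or a strongly coupled emitter. A microwave detector biased near a parametric transition reached 73% efficiency with a dark rate of 167 kHz *(7)*. A proposed nonlinear parametric-amplifier detector has a predicted efficiency of 69% with 0.9% dark counts *(14)*. A polariton condensate showed a single-shot contrast of about 11% for one seed photon *(6)*. Weak cross-Kerr counting can be accurate, but it needs a probe overlapping the photon and a homodyne decision with a nonzero false-alarm probability *(12)*. A microwave transistor reached a gain of 53 dB by using a superconducting qubit *(5)*. Measured values include imperfections absent from our model, so they are not directly comparable with Eq. 5.

The main obstacle to building the switch is the pump. Our first example holds $2\times10^{14}$ photons in the cavity, or about 60 µJ at 780 nm. Residual drives $e_1a^\dagger+e_2a^{\dagger2}+\text{h.c.}$ cause a false emission within a time $T$ with probability at most $4(|e_1|^2+|e_2|^2)T/\kappa$ *(9)*. For this guarantee to be useful in that example, $\Omega_1$ must be balanced to better than one part in $10^{17}$. The model also omits two-photon absorption, Raman scattering, thermal photons, and other cavity modes. The design is therefore a proof of principle. It shows that neither quantum noise nor linear loss forces a single-photon switch to use a strong nonlinearity, or to trade efficiency against false switching.

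**References and Notes**

1. A. M. C. Dawes, L. Illing, S. M. Clark, D. J. Gauthier, *Science* **308**, 672 (2005).
2. A. M. C. Dawes *et al.*, *Phys. Rev. A* **77**, 013833 (2008); *Laser Photon. Rev.* **4**, 221 (2010).
3. W. Chen *et al.*, *Science* **341**, 768 (2013).
4. H. Gorniaczyk *et al.*, *Phys. Rev. Lett.* **113**, 053601 (2014); D. Tiarks *et al.*, *ibid.*, 053602.
5. Z. Wang *et al.*, arXiv:2211.10053.
6. A. Zasedatelev *et al.*, arXiv:2005.05811.
7. K. Petrovnin *et al.*, *PRX Quantum* **5**, 020342 (2024).
8. A. Selvakumaran, A. Minguzzi, I. Carusotto, M. Richard, arXiv:2606.27555.
9. All proofs are given in the Supporting Online Material.
10. A. Lingenfelter, D. Roberts, A. A. Clerk, arXiv:2103.12041.
11. D. Roberts, A. A. Clerk, *Phys. Rev. X* **10**, 021022 (2020).
12. N. Imoto, H. A. Haus, Y. Yamamoto, *Phys. Rev. A* **32**, 2287 (1985); W. J. Munro *et al.*, arXiv:quant-ph/0310066.
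13. O. Kyriienko, A. S. Sørensen, *Phys. Rev. Lett.* **117**, 140503 (2016); I. Tsiamis, O. Kyriienko, A. S. Sørensen, arXiv:2309.10873.
14. E. Sendonaris *et al.*, arXiv:2410.18397.

---

**Supporting Online Material**

**Materials and Methods**

We set $g=1$ and $\beta=1/U=2\alpha$. Fock states refer to $a$, and $\Pi=1-|0\rangle\langle0|$. Expectations in unnormalized states are left unnormalized. Unmarked integrals run over $t\ge0$. The proofs adapt the positive-commutator and minimal-velocity methods of scattering theory *(S1, S2)*.

**1. Equations of motion.** For $j=0,1$ let

$$\mathcal L_j^\dagger B=i[H_j,B]+\kappa\left(a^\dagger Ba-\tfrac12\{n,B\}\right),$$

and put $\lambda=\gamma/2+i(\Delta_s+4U\alpha^2)$. We sort the histories of the standard single-photon input-output problem *(S3)* as follows. The vector $\xi$ describes a photon in $S$ with no emission so far. The operator $\rho_1$ describes a photon in $S$ after at least one emission, and $\rho_0$ describes a photon that has left or been reflected. All three start at zero and obey

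$$\begin{aligned}
\dot\xi&=-(\lambda+\kappa n/2+iH_1)\xi+\sqrt\gamma f|0\rangle,\qquad y=f|0\rangle-\sqrt\gamma\,\xi,\\
\dot\rho_1&=(\mathcal L_1-\gamma)\rho_1+\kappa\,a|\xi\rangle\langle\xi|a^\dagger,\\
\dot\rho_0&=\mathcal L_0\rho_0+|y\rangle\langle y|+\gamma\rho_1 .
\end{aligned} \tag{S1}$$

The full state is $\rho=|\xi\rangle\langle\xi|+\rho_1+\rho_0+|0\rangle\langle0|\int_t^\infty|f|^2$. The source terms cancel in $\dot\rho$, leaving $\mathcal L_1$ acting on the first two parts and $\mathcal L_0$ on the others. The estimate (S12) below, which is independent of the intervening steps, gives finite moments of all orders and justifies the use of polynomial observables.

A tilde restricts a state to histories with fewer than $m$ emissions. Since counting stops at $m$, we have $\kappa\int\langle n\rangle_{\tilde\rho}\le m$. We also have

$$J:=\int\langle\gamma+\kappa n\rangle_\xi\le4,\qquad \gamma\int\|\Pi\xi\|^2\le1,\qquad \gamma\int\operatorname{Tr}\rho_1\le1 . \tag{S2}$$

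The first bound follows from $J=2\sqrt\gamma\,\mathrm{Re}\int\bar f\xi_0\le2\sqrt J$. The other two quantities are probabilities of ways in which the photon can leave.

**2. Two increasing observables.** In the Fock basis,

$$\langle n+1|H_j|n\rangle=ib_n,\qquad b_n=(n+2j)\sqrt{n+1},\qquad E_n:=\langle n|H_j|n\rangle=Un(n-1+4j).$$

Let $d_n=b_n-b_{n-1}$, with all quantities of negative index set to zero. As a function of $u=n+1$, $b=u^{3/2}+(2j-1)u^{1/2}$ has $b'''\le0$ for $u\ge1$. Hence

$$2d_n\ge d_{n+1}+d_{n-1}\qquad(n\ge2). \tag{S3}$$

For weights $0\le w_n\le1$, define $Q$ by $\langle Q\rangle_\eta=\sum w_n\mathrm{Re}\,\bar\eta_n\eta_{n+1}$, so that $\|Q\|\le1$. The off-diagonal part of $H_j$ contributes

$$\sum(w_nb_n-w_{n-1}b_{n-1})|\eta_n|^2-\sum o_n\mathrm{Re}\,\bar\eta_n\eta_{n+2},\qquad o_n=w_nb_{n+1}-w_{n+1}b_n,$$

to $\langle i[H_j,Q]\rangle_\eta$. The diagonal part contributes at most $\sum(E_{n+1}-E_n)|\eta_n\eta_{n+1}|\le U\langle2n+3j\rangle_\eta$ in magnitude. Thus

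$$i[H_j,Q]\ge\sum k_n|n\rangle\langle n|-U(2n+3j),\qquad k_n=w_nb_n-w_{n-1}b_{n-1}-\tfrac12(|o_n|+|o_{n-2}|). \tag{S4}$$

Loss contributes $-\kappa\sum l_n\mathrm{Re}\,\bar\eta_n\eta_{n+1}$, where $l_n=(n+\frac12)w_n-\sqrt{n(n+1)}\,w_{n-1}$. It lowers $k_n$ by at most $\kappa(|l_n|+|l_{n-1}|)/2$.

For $j=1$, take $w_n=1$ and call the result $Q_1$. This is the Susskind-Glogower cosine *(S4)*. Here $o_n=d_{n+1}$, so $k_0=3-3/\sqrt2>7/8$, $k_1>0$, and $k_n\ge0$ for $n\ge2$ by (S3). Also $l_0=1/2$ and $0<l_n<0.09$ for $n\ge1$. The nonnegative operator $F=1-Q_1$ therefore satisfies

$$\mathcal L_1^\dagger F\le-\tfrac78|0\rangle\langle0|+0.33\kappa+2Un . \tag{S5}$$

For $j=0$, take $w_n=1-(n+1)^{-1/2}$ and call the result $Q_0$. Now $w_nb_n=b_n-n$ and $o_n=d_{n+1}-2\sqrt{(n+1)/(n+2)}\ge0$. Direct evaluation gives $k_0=0$ and $k_1>0.205$. For $n\ge2$, (S3) gives

$$k_n\ge\sqrt{\frac{n+1}{n+2}}+\sqrt{\frac{n-1}{n}}-1>0.57 .$$

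Finally, $l_0=0$ and $l_n=n+\frac12-\sqrt{n(n+1)}+\frac1{2\sqrt{n+1}}<0.44$ for $n\ge1$. Since $\kappa\le1/50$,

$$\mathcal L_0^\dagger Q_0\ge\tfrac15\Pi-2Un . \tag{S6}$$

**3. Impedance matching.** By (S1), a frequency component of $f$ reaches $y_0$ with amplitude $r(\omega)=1-\gamma G(\lambda-i\omega)$, where

$$G(\lambda)=\langle0|(\lambda+\kappa n/2+iH_1)^{-1}|0\rangle=\frac1{\lambda+\Sigma(\lambda)},\qquad \Sigma(\lambda)=4\langle1|(\lambda+\kappa n/2+i\Pi H_1\Pi)^{-1}|1\rangle .$$

The last inverse is taken on $n\ge1$. For $\mathrm{Re}\,\lambda\ge0$, $\Sigma$ is continuous, $\mathrm{Re}\,\Sigma>0$, and $|\Sigma|\le4/(\mathrm{Re}\,\lambda+\kappa/2)$. Brouwer's theorem on the right half-disk of radius $8/\kappa$ gives a solution of $\lambda=\overline{\Sigma(\lambda)}$. This fixes $\gamma$ and $\Delta_s$, with $0<\gamma\le4$, $G(\lambda)=1/\gamma$, and $r(0)=0$.

To bound $\gamma$ from below, let $\zeta=(\lambda+\kappa n/2+iH_1)^{-1}|0\rangle$. Then $\zeta_0=1/\gamma$ and $\langle\gamma+\kappa n\rangle_\zeta=2/\gamma$. The row $\lambda\zeta_0+2\zeta_1=1$ gives $\mathrm{Re}\,\zeta_1=1/4$. Pairing the equation for $\zeta$ with $Q_1\zeta$ yields

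$$\langle i[H_1,Q_1]\rangle_\zeta=\mathrm{Re}\langle(\gamma+\kappa n)Q_1\rangle_\zeta-\mathrm{Re}\,\zeta_1\le\frac2\gamma+\frac{\kappa}{4\gamma^2}.$$

By (S4), the left side is at least $(7/8-3U)/\gamma^2-10U/(\kappa\gamma)$. Therefore $\gamma\ge(7/8-3U-\kappa/4)/2.1>0.4$.

The resolvent identity now gives $|r(\omega)|\le\gamma|\omega|(2/\gamma)^2\le10|\omega|$. Hence

$$\int|y_0|^2\le100\sigma^2 . \tag{S7}$$

**4. The state at the first emission.** We next show that $I=\kappa\int\langle a^\dagger Fa\rangle_\xi$ is small. Put $\delta_n=\xi_{n+1}-\xi_n$. Then

$$\langle a^\dagger Fa\rangle_\xi=\tfrac12\sum_{n\ge0}\left|\sqrt{n+1}\,\xi_{n+1}-\sqrt n\,\xi_n\right|^2\le\sum n|\delta_n|^2+\tfrac12\|\Pi\xi\|^2 . \tag{S8}$$

With $j=1$ and $\mu_n=\lambda+\kappa n/2+iE_n$, Eq. S1 gives

$$\dot\delta_n=b_{n-1}\delta_{n-1}-b_{n+1}\delta_{n+1}-(d_{n+1}+\mu_{n+1})\delta_n-(d_{n+1}-d_n+\mu_{n+1}-\mu_n)\xi_n ,$$

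with an extra term $-\sqrt\gamma f$ for $n=0$. In the derivative of $\sum b_n|\delta_n|^2$, the first two terms cancel on summation. The third gives $-2\sum b_n(d_{n+1}+\mathrm{Re}\,\mu_{n+1})|\delta_n|^2$. Young's inequality bounds the remaining terms:

$$\begin{aligned}
2b_n|d_{n+1}-d_n||\delta_n\xi_n|&\le b_nd_{n+1}|\delta_n|^2+\tfrac23|\xi_n|^2,\\
2b_n|\mu_{n+1}-\mu_n||\delta_n\xi_n|&\le2b_n\mathrm{Re}\,\mu_{n+1}|\delta_n|^2+\left[\tfrac\kappa8(n+2)+\tfrac{4U^2}{\kappa}(n+2)^{5/2}\right]|\xi_n|^2,\\
4\sqrt\gamma|f\delta_0|&\le b_0d_1|\delta_0|^2+\gamma|f|^2 .
\end{aligned}$$

The first line uses $d_{n+1}\ge\frac32\sqrt{n+1}$ and $|d_{n+1}-d_n|\le\min\{\frac12,\frac{3}{4\sqrt n}\}$. These follow from $b'$ and $b''$, and by direct evaluation at $n=0$. The second line uses $\mu_{n+1}-\mu_n=\kappa/2+2iU(n+2)$ and $2\mathrm{Re}\,\mu_{n+1}\ge\kappa(n+2)$. The third uses $b_0d_1>4$.

We integrate in time and use (S2) together with $b_nd_{n+1}\ge\frac32(n+1)(n+2)\ge9n$. The result is

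$$9\int\sum n|\delta_n|^2\le\gamma+\frac8{3\gamma}+\frac12+\frac{4U^2}{\kappa^2}X,\qquad X=\kappa\int\langle(n+2)^{5/2}\rangle_\xi . \tag{S9}$$

To bound $X$, let $h_n=(n+2)^{3/2}$. Because $b_n(h_{n+1}-h_n)\le\frac32(n+2)^2$, the Hamiltonian increases $\langle h\rangle_\xi$ at a rate of at most $3\langle(n+2)^2\rangle_\xi$. The damping satisfies $\gamma+\kappa n\ge\kappa(n+2)$, and the source contributes $h_0J\le12$ in total. Hölder's inequality and (S2) give

$$X\le3\int\langle(n+2)^2\rangle_\xi+12\le\frac{3\cdot4^{1/3}}{\kappa}X^{2/3}+12,$$

so $X\le110/\kappa^3$. Combining (S2), (S8), (S9), and $\gamma\le4$ gives

$$\gamma I\le2.8\kappa+196\,U^2/\kappa^4 . \tag{S10}$$

**5. Proof of Result 1.** Without a photon the state stays $|0\rangle$, since $H_0|0\rangle=a|0\rangle=0$.

With a photon, integrate (S5) against $\tilde\rho_1$. The total amount of $F$ injected is at most $I$, and removing histories only lowers $\langle F\rangle$. Thus

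$$\gamma\int\langle0|\tilde\rho_1|0\rangle\le\tfrac87\left(\gamma I+0.33\kappa+8mU/\kappa\right).$$

Next integrate (S6) against $\tilde\rho_0$. The total probability injected is at most one and $\|Q_0\|\le1$, so

$$\int\operatorname{Tr}\Pi\tilde\rho_0\le10(1+mU/\kappa).$$

Call $\|\xi\|^2+\operatorname{Tr}\tilde\rho_1+\operatorname{Tr}\Pi\tilde\rho_0$ the active probability. By (S2) and the last bound,

$$\int(\text{active probability})\le23+10mU/\kappa . \tag{S11}$$

Because this integral is finite, the probability of never reaching $m$ emissions is the limit of the nondecreasing population $\langle0|\tilde\rho_0|0\rangle$. By (S1), that population is at most

$$\int|y_0|^2+\gamma\int\langle0|\tilde\rho_1|0\rangle+\kappa\int\langle1|\tilde\rho_0|1\rangle\le100\sigma^2+13.6\kappa+9.4\frac{mU}{\kappa}+224\frac{U^2}{\kappa^4}.$$

Restoring $g$ proves Eq. 5. ∎

**6. A decreasing energy.** From now on $\kappa$ is fixed and $\beta$ is large. The constants $C$ and $c_i$ may depend on $\kappa$, but not on $\beta$ or time. Define

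$$x=a+a^\dagger,\qquad V=H_0-\tfrac34\kappa\beta x,\qquad c=a+\tfrac32i\beta,\qquad W=H_1-H_0=2p+4n/\beta .$$

Shifting the loss operator from $a$ to $c$ gives the exact identity

$$\mathcal L_j^\dagger B=i[V+jW,B]+\kappa\,\mathrm{Re}\big(c^\dagger[B,c]\big)$$

for Hermitian $B$, where Re denotes the Hermitian part.

Let $z=a/\beta$, and let $\mathcal P$ be the class of normally ordered polynomials in $z,z^\dagger$ whose degrees and coefficients are bounded independently of $\beta$. This class is closed under products, and $[\mathcal P,\mathcal P]\subset\beta^{-2}\mathcal P$. Since $v=V/\beta^3\in\mathcal P$, we have $[V,\mathcal P]\subset\beta\mathcal P$. Also $c,W\in\beta\mathcal P$.

The highest-degree term of $v^q$ is $(z^\dagger z)^{2q}$. That of $\mathcal L_j^\dagger v^{2q}$ is $-4q\kappa(z^\dagger z)^{4q}$. Young's inequality absorbs all terms of lower degree, so for every integer $q\ge1$,

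$$\mathcal L_j^\dagger v^{2q}\le-\kappa v^{2q}+C_q,\qquad\text{and hence}\qquad \sup_t\operatorname{Tr}\rho(t)(1+z^\dagger z)^{4q}\le C_q' . \tag{S12}$$

This is the standard Lyapunov condition for conservation of probability and moments *(S5)*.

Evaluating the commutators, and using $2a^\dagger pa=\{n,p\}-p$, gives

$$-\kappa^{-1}\mathcal L_0^\dagger V=\tfrac2\beta a^{\dagger2}a^2+3a^\dagger pa+\tfrac34\beta(2n+p^2-1)-\tfrac38\kappa\beta x, \tag{S13}$$

$$-\kappa^{-1}\mathcal L_0^\dagger V-V=\tfrac1\beta n(n-1)+\{n,p\}-p+\tfrac34\beta(2n+p^2-1)+\tfrac38\kappa\beta x .$$

Apply $\{n,p\}\ge-\frac{16}{17\beta}n^2-\frac{17}{16}\beta p^2$ and $p^2\le4n+2$ to the second expression. This leaves the positive terms $n^2/(17\beta)+\beta n/4$. They absorb $n/\beta$, the linear terms, and $i[W,V]\le C(n+n^2/\beta^2+\beta)$ at a cost of $C\beta$. For both values of $j$,

$$\mathcal L_j^\dagger V\le-\kappa V-\tfrac15\kappa\beta n+C\beta . \tag{S14}$$

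We also need to compare $V$ with $n$. We have $V^2\le C[n^4/\beta^2+(n+1)^3+\beta^2(n+1)]$, and the square root is operator monotone. For $1\le\Lambda\le\beta^3$, let $M=\min(|V|,2\Lambda)$ and let $P$ project onto $n\le\Lambda^{2/3}$. Then $M\le2P|V|P+4\Lambda(1-P)$, which gives

$$\min(|V|,2\Lambda)\le C\left(\Lambda^{1/3}n+\beta\sqrt{n+1}\right). \tag{S15}$$

**7. Functions of the energy.** Let $\|\eta\|_q=\|(1+z^\dagger z)^{2q}\eta\|$. Write $\mathcal O(s)$ for an operator $B$ such that, for each $q$, there is a $q'$ with $\|B\eta\|_q+\|B^\dagger\eta\|_q\le C_qs\|\eta\|_{q'}$. These orders multiply, and members of $\mathcal P$ are $\mathcal O(1)$.

The leading-term argument above shows that $\|\eta\|_q$ is uniformly equivalent to $\|\eta\|+\|v^q\eta\|$. Bounded functions of $V$, including every $e^{isV}$, are therefore uniformly $\mathcal O(1)$. By (S12), an $\mathcal O(s)$ operator has expectation at most $Cs$ in any positive part of $\rho(t)$.

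*Lemma. Let $\psi$ be real and smooth, with $\psi'$ compactly supported and $\psi=0$ below $-2$. Let $\varphi'=\psi^2$. There is a $c_0>0$ such that, for $\beta^{7/4}\le\Lambda\le c_0\beta^3$ and with both functions evaluated at $V/\Lambda$,*

$$\mathcal L_j^\dagger\varphi\le-\frac{\kappa\beta}{20\Lambda}\,\psi\,(n-C)\,\psi+\mathcal O(\beta^5/\Lambda^3). \tag{S16}$$

*Proof.* For real $u,w$, put $u_s=su+(1-s)w$. Then $\psi(u)-\psi(w)=(u-w)\int_0^1\psi'(u_s)ds$, and the trapezoid rule gives

$$\varphi(u)-\varphi(w)-(u-w)\psi(u)\psi(w)=\frac{(u-w)^3}{2}\left[\Big(\int_0^1\psi'(u_s)ds\Big)^2-\int_0^1s(1-s)\varphi'''(u_s)ds\right].$$

Both $\psi'$ and $\varphi'''$ have integrable Fourier transforms. The factors multiplying the powers of $u-w$ are thus absolutely convergent superpositions of $e^{is_1u+is_2w}$. In the eigenbasis of $V$, each power of $u-w$ is a commutator with $V/\Lambda$. For $B\in\mathcal P$ it follows that

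$$[\psi,B]=\mathcal O(\beta/\Lambda),\qquad[\varphi,B]=\Lambda^{-1}\psi[V,B]\psi+\mathcal O(\beta^3/\Lambda^3). \tag{S17}$$

Applying this to $c$ and $W$ gives

$$\mathcal L_j^\dagger\varphi=\Lambda^{-1}\psi(\mathcal L_j^\dagger V)\psi+\kappa\Lambda^{-1}\mathrm{Re}\big([c^\dagger,\psi][V,a]\psi\big)+\mathcal O(\beta^5/\Lambda^3).$$

Here $[V,a]=Ba+\frac34\kappa\beta$, with $B=-2n/\beta-i(2a^\dagger-a)\in\beta\mathcal P$. The middle term is therefore $\Lambda^{-1}\mathrm{Re}[\mathcal O(\beta^3/\Lambda)a\psi+\mathcal O(\beta^3/\Lambda)\psi]$. By Cauchy-Schwarz, it is at most

$$\frac{\kappa\beta}{10\Lambda}\psi(n+1)\psi+\mathcal O(\beta^5/\Lambda^3).$$

On the support of $\psi$ we have $-V\le\min(|V|,2\Lambda)$. For small enough $c_0$, (S15) then gives $-\psi V\psi\le\psi(\beta n/20+C\beta)\psi$. Inserting (S14) proves the lemma. ∎

**8. Proof of Result 2.** Fix $T_0$, and take $\Lambda_0=\beta^{7/4}$ and $m=\lceil\beta^{7/8}\rceil$. The last two terms of Eq. 5 then tend to zero. Let $\varrho_N$ be the state just after the $N$th emission, integrated over emission times up to $T_0$.

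By (S11), the active probability is at most $48/T_0$ at some time in $[T_0/2,T_0]$. Adding up the probabilities at that time shows that, for every $N\le m$,

$$\operatorname{Tr}\varrho_N\ge1-\varepsilon-\theta-o(1),\qquad\theta=\frac{48}{T_0}+\int_{T_0/2}^\infty|f|^2 . \tag{S18}$$

We first show that these histories reach negative energy. Choose $0\le\psi_1\le1$, equal to 0 below $-2$ and to 1 above $-1$, and let $\varphi_1(u)=\int_{-\infty}^u\psi_1^2\ge0$. The initial expectation of $\varphi_1(V/\Lambda_0)$ is bounded, because $\|V|0\rangle\|=3\kappa\beta/4$. Integrating (S16) against $\tilde\rho$ gives

$$\kappa\int_0^{T_0}\langle\psi_1n\psi_1\rangle_{\tilde\rho}\le C\beta^{3/4}$$

for large $\beta$. By (S17), $\psi_1a=a\psi_1+\mathcal O(\beta^{1/4})$. Therefore

$$\sum_{N=1}^m\operatorname{Tr}\varrho_N\psi_1^2=\kappa\int_0^{T_0}\langle a^\dagger\psi_1^2a\rangle_{\tilde\rho}\le C\beta^{3/4}+CT_0\beta^{1/2}.$$

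Some $N\le m$ thus has $\operatorname{Tr}\varrho_N\psi_1^2=O(\beta^{-1/8})$. We fix this $N$.

We next show that the energy keeps falling. Choose $\psi_2$ supported in $[-1,-\frac12]$ with $\int_{\mathbb R}\psi_2^2=1$, and let $\varphi_2(u)=\int_{-\infty}^u\psi_2^2$. Then $\varphi_2\le\psi_1^2$.

For a unit vector with energies in $[-\Lambda,-\Lambda/2]$, (S15) forces $\langle n\rangle\ge c_1\Lambda^{2/3}$, since $\beta\Lambda^{1/3}\le\beta^{-1/6}\Lambda$. The lemma then gives

$$\mathcal L_j^\dagger\varphi_2\le-c_2\beta\Lambda^{-1/3}\psi_2^2+\mathcal O(\beta^5/\Lambda^3).$$

Starting at the $N$th emission, let $\Lambda$ grow from $\Lambda_0$ according to $\dot\Lambda=c_2\beta\Lambda^{2/3}$. It reaches $c_0\beta^3$ within a time $C$, and we then hold it fixed. Because $\partial_t\varphi_2(V/\Lambda)\le(\dot\Lambda/\Lambda)\psi_2^2$, only the remainder can increase $\langle\varphi_2\rangle$.

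These histories form a positive part of $\rho(t)$. The remainder therefore contributes at a rate of at most $C\beta^{-1/4}$ until time $T_0+C$, and at most $C\beta^{-4}$ afterward. Since $T=o(\beta^4)$, $\langle\varphi_2\rangle$ remains $o(1)$. With (S18), this gives

$$\Pr{}_{\rho(t)}(v\le-c_0/2)\ge1-\varepsilon-\theta-o(1),\qquad T_0+C\le t\le T. \tag{S19}$$

It remains to identify the final state. By (S12), the time-averaged Husimi distributions of $z$ converge along subsequences, together with all their moments, to probability measures $\nu$. Operator ordering is immaterial in this limit. Since $\langle v\rangle$ is bounded and $T\to\infty$, the time average of $d\langle v\rangle/dt$ tends to zero. The contribution of $W$ is $\mathcal O(1/\beta)$, so (S13) gives

$$\int\left[\tfrac12\big(2|z|^2+3\,\mathrm{Im}\,z\big)^2+\tfrac32(\mathrm{Re}\,z)^2\right]d\nu=0 .$$

Hence $\nu$ is supported on $z=0$ and $z=-3i/2$. These are the points $A/\alpha=i$ and $A/\alpha=-2i$, where $v$ takes the values $0$ and $-27/16$.

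The time-averaged spectral distribution of $v$ converges in moments, and therefore weakly, to the corresponding two-point distribution. By (S19), the second point has weight at least $1-\varepsilon-\theta$. This holds for every $T_0$ and every subsequential limit, and $\theta\to0$ as $T_0\to\infty$. ∎

**9. Preparation and imperfections.** The off state is prepared exactly from an empty cavity by ramping $\alpha(t)$, following the stated tuning, and adding $-\dot\alpha$ to $\Omega_1$. The switch is reset by letting the cavity empty and repeating the ramp.

If a part $\kappa_s$ of the linewidth $\gamma$ is internal loss, it acts as an input attenuator. Success probabilities are then multiplied by $1-\kappa_s/\gamma$. If only part of $\kappa$ is output coupling, each emission is collected with the corresponding probability.

For residual drives and any residual detuning, let $\eta$ be the no-emission vector starting from $|0\rangle$, and put $e^2=|e_1|^2+|e_2|^2$. Since $|\eta_0|\le1$,

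$$\frac{d}{dt}\|\Pi\eta\|^2\le-\kappa\langle n\rangle_\eta+2e\langle n\rangle_\eta^{1/2}\le-\frac\kappa2\langle n\rangle_\eta+\frac{2e^2}\kappa .$$

The probability of any emission by time $T$ is thus $\kappa\int_0^T\langle n\rangle_\eta\le4e^2T/\kappa$.

**10. Derivation of Eq. 1.** Assume Gaussian evolution with Gaussian auxiliary inputs, followed by a decision based on commuting quadratures. The switching probability is then the integral of the input Wigner function against a response function with values in $[0,1]$.

Let $u$ be twice the squared input amplitude. The radial Wigner densities of zero and one photon are $e^{-u}$ and $(2u-1)e^{-u}$. Their ratio increases with $u$, so at fixed $P_0$ the best response is the indicator of $u>u_0$. This gives $P_0=e^{-u_0}$ and $P_1=(1+2u_0)e^{-u_0}$, which is the bound in Eq. 1.

**Supporting References and Notes**

S1. E. Mourre, *Commun. Math. Phys.* **78**, 391 (1981).

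S2. W. Hunziker, I. M. Sigal, A. Soffer, *Commun. Partial Differ. Equ.* **24**, 2279 (1999).

S3. K. M. Gheri, K. Ellinger, T. Pellizzari, P. Zoller, *Fortschr. Phys.* **46**, 401 (1998); B. Q. Baragiola *et al.*, *Phys. Rev. A* **86**, 013811 (2012).

S4. L. Susskind, J. Glogower, *Physics* **1**, 49 (1964).

S5. A. M. Chebotarev, F. Fagnola, *J. Funct. Anal.* **153**, 382 (1998).
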